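\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\tO}{\tilde O}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\MM}{\mathrm{MM}}

\title{Identities in the Cubic Regime: Subcubic Verification for Four Operations and Deterministic Associativity Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the time needed to verify an identity on an $n$-element structure given by its Cayley tables. Dudek, Fischer, Gokaj, Jin, K\"unnemann, Mao and Red\v{z}i\'c (2026) sorted the three-variable identities in which neither side contains the other into three regimes, with running times $n^2$, $n^\omega$ and $n^3$. The 4-AP Hypothesis, on which their cubic lower bound rests, has since been refuted. The refutation gives no algorithm for identities, however, and exhaustive search has remained essentially the best known method throughout the third regime.

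We prove the following.
\begin{enumerate}
\item Every identity with at most four operations on each side can be verified in randomized time $O(n^{2.999})$, and so can an infinite family of longer identities. This covers all six core expressions from which the hardness of the third regime was derived. Hence that regime is not cubic.
\item Associativity of an arbitrary binary operation can be checked in \emph{deterministic} time $O(n^{2.999})$, and so can every other identity of the first regime.
\item Both results follow from an $O(n^{2.999})$-time algorithm for $\sum_{t=1}^n \operatorname{tr}(X\T P_tYQ_t\T)$, where $X,Y$ are dense $n\times n$ matrices and each $P_t,Q_t$ has $n$ nonzero entries in arbitrary positions.
\end{enumerate}
Whether every three-variable identity can be verified in strongly subcubic time remains open.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ elements with one or more binary operations, each given by its Cayley table. How fast can we test whether a fixed identity, such as $(ab)c=a(bc)$ or $a(b+c)=ab+ac$, holds throughout $S$? With three variables, exhaustive search takes time $O(n^3)$. Rajagopalan and Schulman~\cite{RS00} showed that randomization reduces this to $O(n^2)$ for associativity and for all other read-once identities.

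Dudek et al.~\cite{DFG26} then gave a randomized $O(n^\omega)$-time test for distributivity and extended it to a trichotomy~\cite[Theorem~4.1]{DFG26}. Consider a three-variable identity in which neither side is a subexpression of the other. Below, capital letters stand for two-variable expressions, and the variables may be permuted separately on each side.
\begin{enumerate}
\item If both sides have the form $I(G(a,b),c)$, randomized time $O(n^2)$ suffices.
\item Otherwise, if both have the form $L(I(G(a,b),c),H(a,b))$, randomized time $O(n^\omega)$ suffices, and the problem is as hard as triangle detection.
\item All remaining identities take time $n^{3-o(1)}$, unless 4-term arithmetic progressions in a subset of $\{1,\dots,N\}$ can be detected in time $O(N^{2-\epsilon})$.
\end{enumerate}

The assumption in the third item, the 4-AP Hypothesis, is now known to be false. This follows from the hyperclique algorithms of Fischer~\cite{Fis26}, of Alman, Li, Pant, Pratt and Williams~\cite{ALPPW26}, and of Chan, Itakura, Ma and Yu~\cite{CIMY26}. The Strong Zero Triangle Hypothesis, which is the other source of cubic hardness in~\cite{DFG26}, was refuted by Alman and Vassilevska Williams~\cite{AV26}.

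These results remove the lower bounds but leave the upper bounds as they were, and Fischer~\cite{Fis26} lists identity verification among the problems that are open again. The reductions of~\cite{DFG26} lead \emph{from} arithmetic progressions \emph{to} identities, and they produce very special operations that are linear wherever they are defined. In a general structure, the result of one table lookup is an arbitrary address for the next. This leaves the following question.

\begin{center}
\emph{Is the third regime cubic for some other reason,\\ or can exhaustive search be beaten there on arbitrary Cayley tables?}
\end{center}

\subsection{Our Results}

\subsubsection{Subcubic Verification in the Third Regime}

We show that exhaustive search can be beaten. By the number of \emph{operations} of an expression we mean the number of its distinct subexpressions that are not variables. We also consider the two forms
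\begin{align}
&K\Big(I\big(G(a,b),c\big),\ L\big(H(a,b),\,J(G(a,b),c)\big)\Big), \tag{A}\label{eq:A}\\
&K\Big(L\big(I(G(a,b),c),\,H(a,b)\big),\ J(a,b)\Big), \tag{B}\label{eq:B}
\end{align}
where $G,H,I,J,K,L$ are two-variable expressions of any length.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $f=g$ be an identity in which each side either has at most four operations or has form \eqref{eq:A} or \eqref{eq:B}, up to renaming its variables. Then $f=g$ can be verified in randomized time $O(n^{2.999})$.

Moreover, for such an expression $f$ and a given $s\in S$, the assignments with $f=s$ can be counted in deterministic time $O(n^{2.999})$.
\end{theorem}

The theorem is unconditional, and it allows one side to be a subexpression of the other. The cubic lower bound of~\cite{DFG26} is obtained by showing that every expression of the third regime can simulate one of the following six:
\begin{align*}
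&((a\oplus_1 b)\oplus_3(a\oplus_2 c))\oplus_4 c, &&(a\oplus_1 b)\oplus_4((a\oplus_2 c)\oplus_3 b),\\
&(((a\oplus_1 b)\oplus_2 c)\oplus_3 a)\oplus_4 b, &&(((a\oplus_1 b)\oplus_2 c)\oplus_3 a)\oplus_4 c,\\
&((a\oplus_1 b)\oplus_3(a\oplus_2 c))\oplus_4 a, &&(a\oplus_1 b)\oplus_4(a\oplus_3(c\oplus_2(a\oplus_1 b))).
\end{align*}
Each has four operations, so Theorem~\ref{thm:main} applies to all six. In particular, the third item of the trichotomy cannot be restored by substituting any true hypothesis for the 4-AP Hypothesis.

\subsubsection{Deterministic Associativity Checking}

The algorithms of~\cite{RS00,DFG26} for the first regime are randomized. Deterministic $O(n^2)$-time tests are known for groups~\cite{EGKK24}, fields~\cite{DFG26} and rings~\cite{Din26}, but they rely on the other axioms of these structures. To our knowledge, no deterministic strongly subcubic test was known for associativity of an arbitrary operation.

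\begin{theorem}[Deterministic Verification]\label{thm:det}
Associativity of an operation $\odot:S\times S\to S$ can be checked in deterministic time $O(n^{2.999})$. The same holds for every three-variable identity whose sides both have the form $I(G(a,b),c)$, up to permuting the variables on each side.
\end{theorem}

\subsubsection{The Underlying Problem: Diamond Sums}

Both theorems reduce to one problem. Fix $n\times n$ matrices $X$ and $Y$. For two families $P=(P_1,\dots,P_n)$ and $Q=(Q_1,\dots,Q_n)$ of $n\times n$ matrices, define the \emph{diamond sum}
\[
\langle P,Q\rangle=\sum_{t=1}^n\ \sum_{i,j,k,l=1}^n X[i,k]\,P_t[i,j]\,Q_t[k,l]\,Y[j,l].
\]
The name refers to the way the four factors share their indices: they form a 4-cycle with the chord~$t$.

\begin{theorem}[Diamond Sums]\label{thm:diamond}
Suppose that the matrices $P_t$ have at most $n^2$ nonzero entries in total, that each $Q_t$ has at most $n$ nonzero entries, and that all numbers are integers of absolute value $n^{O(1)}$. Then $\langle P,Q\rangle$ can be computed in deterministic time $O(n^{2.999})$.
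\end{theorem}

For an application outside algebra, take sets $A_1,\dots,A_n\subseteq\{1,\dots,n\}$ and a list of $n^2$ triples $(i,j,t)$. Let $X=Y$ be the incidence matrix of the sets, let $P$ encode the list, and let $Q_t$ be the diagonal indicator matrix of $A_t$. The diamond sum then adds up $|A_i\cap A_j\cap A_t|$ over the list. We can therefore decide in time $O(n^{2.999})$ whether some listed triple of sets has a common element.

\subsection{Conclusion and Open Problems}

The natural goal is a strongly subcubic algorithm for \emph{every} three-variable identity. We neither achieve this nor rule it out. A smallest case that we cannot handle is the five-operation identity $((a\odot b)\oplus(a\odot c))\oplus(b\odot c)=0$ from~\cite[Theorem~1.2]{DFG26}. The algorithm of~\cite{AV26} solves the instances of it that encode zero-weight triangles, but it does not apply to an arbitrary operation $\oplus$. Our method needs the matrices $X$ and $Y$ to be independent of $t$, and we do not know how to arrange this for longer expressions in general.

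It is also open whether distributivity has a deterministic strongly subcubic test, and what the true exponent of diamond sums is. We have not optimized the constant $2.999$.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, take $\log$ to base $2$, and let $\tO$ hide factors polylogarithmic in $n$. The bracket $[\,\cdot\,]$ around a statement is $1$ if the statement holds and $0$ otherwise. We work on a word RAM with $O(\log n)$-bit words, and all integers in our algorithms have absolute value $n^{O(1)}$. Randomized algorithms err with probability at most $n^{-C}$ for any desired constant $C$. An \emph{entry} of a sparse matrix or vector always means a nonzero entry, and sparse objects are stored as lists of entries.

\subsection{Algebraic Expressions}

Expressions are built from variables and binary operation symbols, and they have constant size. A \emph{two-variable expression} $G(u,v)$ need not use both of its variables; it may be just $u$ or just $v$. Its table of values can be computed in time $O(n^2)$.

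\subsection{Rectangular Matrix Multiplication}

Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix over $\mathbb Q$. It is symmetric in its arguments. We use the following extension of OpenAI's bound $\omega\le 9/4$~\cite{Ope26}, which is due to Uzna\'nski~\cite{Uzn26}. The formulation is that of~\cite[Theorem~1.2]{ABZ26}.

\begin{theorem}[\cite{Uzn26,ABZ26}]\label{thm:mm}
Let $a\ge b\ge c>0$. If $c(a+b)\le ab$, then $\omega(a,b,c)=a+b$. Otherwise, $\omega(a,b,c)\le (ab+bc+ca)^2/(4abc)$.
\end{theorem}

Let $\MM(p,q,r)$ be the deterministic time needed to multiply a $p\times q$ by a $q\times r$ integer matrix. Clearing the denominators of a fixed bilinear algorithm and recursing gives $\MM(n^a,n^b,n^c)=O(n^{\omega(a,b,c)+\delta})$ for every $\delta>0$. Theorem~\ref{thm:mm} yields $\omega(1,1,0.502)<2.000008$, $\omega(1.8,1,1)<2.939$ and $\omega(1.46,1.46,1)\le 2.9929$. Hence
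\begin{align}
\MM(n,n^{0.502},n)&=O(n^{2.00001}),\label{eq:mm1}\\
\MM(n^{1.8},n,n)&=O(n^{2.94}),\label{eq:mm2}\\
\MM(n^{1.46},n,n^{1.46})&=O(n^{2.993}).\label{eq:mm3}
\end{align}

\section{Technical Overview}

For this overview, think of every $P_t$ and $Q_t$ as a permutation matrix. The diamond sum then has $n^3$ terms.

\paragraph{Two Easy Cases.}
Suppose first that the entries of all $P_t$ lie in one set of $n^{1.46}$ positions, and likewise for the $Q_t$. Then the sum over $t$ is a single matrix product, which is subcubic by~\eqref{eq:mm3}.

Suppose instead that $P_t=\sum_\rho u_{t,\rho}v_{t,\rho}\T$ is a sum of only $n^{1-\epsilon}$ rank-one matrices, and that for each $\rho$ the vectors $u_{t,\rho}$ and $v_{t,\rho}$ are supported on about $\sqrt n$ coordinates that do not depend on $t$. By~\eqref{eq:mm1}, we can compute all vectors $X\T u_{t,\rho}$ and $Y\T v_{t,\rho}$ in almost constant time per coordinate. Each pair $(t,\rho)$ then costs one pass over $Q_t$, so the total time is about $n^{3-\epsilon}$.

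We show that \emph{every} family is a sum of families of these two kinds.

\paragraph{Shrinking the Pattern.}
Hash the rows into $\sqrt n$ groups, and do the same with the columns. This cuts each $P_t$ into $n$ \emph{cells}, and a typical cell holds about one entry. Now collect the cells in buckets of size $n^\epsilon$. Replace the entries $u_\kappa v_\kappa\T$ of a bucket by the single rank-one matrix $(\sum_\kappa u_\kappa)(\sum_\kappa v_\kappa)\T$. The resulting family belongs to the second easy case.

We must then subtract the cross terms $u_\kappa v_{\kappa'}\T$ for $\kappa\ne\kappa'$. We choose the buckets so that the row group of $\kappa$ and the column group of $\kappa'$ always agree in almost half of their bits. The cross terms therefore form $n^\epsilon$ block-diagonal matrices, with blocks of size roughly $n^{3/4}$ that do not depend on $t$. These matrices are as sparse as $P_t$ was, so we can repeat the step inside their blocks. After four rounds we reach the first easy case.

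\paragraph{Relation to Earlier Work.}
Our buckets are orbits under swaps of bits, and the use of such swaps is not new. Fischer's hyperclique algorithm~\cite{Fis26} rests on an identity that trades an inner product for a swapped inner product plus a correction of lower rank, and it evaluates different terms in different orders. He notes that the binary case of that identity also appears in Anthropic's refutation of the Exponential Time Hypothesis. Closest to our Lemma~\ref{lem:swap} is the work of Chen, Mao and Zhang on Set Cover~\cite[Section~6.4]{CMZ26}. They write the identity map on a set of cells as a combination of many-position bit swaps plus a remainder of low rank. Forwarding the sum of a bucket and cancelling the unwanted summands is the basic idea of network coding~\cite{ACLY00}, which Riis~\cite{Rii07} applied to Valiant's shift problem. Thin matrix products were used against sparse problems in~\cite{AV26}. We combine these ideas into a recursive decomposition whose supports are shared by $n$ arbitrary sparse matrices, and we show that its low-rank parts can be evaluated in subcubic time.

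\section{Decomposing Families of Sparse Matrices}\label{sec:decomp}

In this section $n$ is a sufficiently large power of $4$. A \emph{family} is a sequence $P=(P_t)_{t\in[n]}$ of $n\times n$ integer matrices, and families are added termwise. The following definition captures the second easy case.

\begin{definition}[Factored Family]
A family $E$ is \emph{$(R,\sigma,Z)$-factored} if it is given as $E_t=\sum_{\rho\le R}u_{t,\rho}v_{t,\rho}\T$ with integer vectors such that:
\begin{enumerate}
\item for each $\rho$ we are given sets $U_\rho,V_\rho\subseteq[n]$ of size at most $\sigma$ that contain the supports of $u_{t,\rho}$ and $v_{t,\rho}$, respectively, for all $t$;
\item for each $t$, the vectors $u_{t,\rho}$ and $v_{t,\rho}$ have at most $Z$ entries in total.
\end{enumerate}
\end{definition}

When factored families are added, the parameters $R$ and $Z$ add up and $\sigma$ is the maximum. The goal of the section is the following decomposition.

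\begin{theorem}[Decomposition]\label{thm:decomp}
Let $P$ be a family in which every matrix has at most $n$ entries. In deterministic time $O(n^{2.6})$ we can write $P=\widetilde P+E^0+E^1+\dots+E^4$ such that:
\begin{enumerate}
\item the entries of all $\widetilde P_t$ lie in one set $\Omega\subseteq[n]^2$ of size $O(n^{1.46})$;
\item $E^h$ is $(R_h,\sigma_h,Z_h)$-factored, where $(R_0,\sigma_0,Z_0)=(2n^{0.8},n,2n)$ and $\sigma_h=O(n^{0.502})$ for $h\ge1$;
\item the parameters depend only on $n$, and $R_hZ_{h'}=\tO(n^{1.9989})$ whenever $0\le h'\le h\le4$.
\end{enumerate}
\end{theorem}

\subsection{Swapping Bits Along a Code}

A \emph{cell} is a pair $\kappa=(\alpha,\beta)\in\{0,1\}^N\times\{0,1\}^N$. For $\gamma\in\F_2^N$, let $\gamma\kappa$ be the cell obtained by exchanging $\alpha_p$ and $\beta_p$ at every position $p$ with $\gamma_p=1$. This is an action of the additive group $\F_2^N$ on the cells. A \emph{code of distance $d$} is a linear subspace $\Gamma\subseteq\F_2^N$ in which every nonzero vector has at least $d$ ones.

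\begin{lemma}[Swap Lemma]\label{lem:swap}
Let $\Gamma$ be a code of distance $d$ with $|\Gamma|\le2^d$. Then $\Gamma$ has at most $2\cdot4^N/|\Gamma|$ orbits on the cells. Moreover, any vectors $u_\kappa,v_\kappa$ indexed by the cells satisfy
\begin{equation}\label{eq:swap}
\sum_\kappa u_\kappa v_\kappa\T
=\sum_{\text{orbits }\mathcal O}\frac{|\Gamma|}{|\mathcal O|}\Big(\sum_{\kappa\in\mathcal O}u_\kappa\Big)\Big(\sum_{\kappa\in\mathcal O}v_\kappa\Big)\T
-\sum_{\gamma\in\Gamma\setminus\{0\}}\ \sum_\kappa u_\kappa v_{\gamma\kappa}\T .
\end{equation}
\end{lemma}

\begin{proof}
A vector $\gamma$ with $w$ ones fixes exactly $4^N/2^w$ cells. By Burnside's lemma, the number of orbits is at most $(4^N+|\Gamma|\,4^N/2^d)/|\Gamma|\le2\cdot4^N/|\Gamma|$.

As $\gamma$ ranges over $\Gamma$, the cell $\gamma\kappa$ visits each member of the orbit $\mathcal O$ of $\kappa$ exactly $|\Gamma|/|\mathcal O|$ times. So the first sum on the right of~\eqref{eq:swap} equals $\sum_{\gamma\in\Gamma}\sum_\kappa u_\kappa v_{\gamma\kappa}\T$, whose term for $\gamma=0$ is the left-hand side.
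\end{proof}

Suitable codes come from the Gilbert--Varshamov argument.

\begin{lemma}\label{lem:code}
If $d\le N/2$ and $k\ln2<2(N/2-d)^2/N$, then a code of distance $d$ and size $2^k$ can be constructed in time $2^{N+k}N^{O(1)}$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a Hamming ball of radius $d$ has at most $2^N\exp(-2(N/2-d)^2/N)<2^{N-k}$ points. Start with the code $\{0\}$. While the code has fewer than $2^k$ words, the balls around its words do not cover $\F_2^N$. Find an uncovered vector by exhaustive search and add it as a generator. Every new word has more than $d$ ones.
\end{proof}

\subsection{Spreading Entries Over Cells}

Next we arrange that no cell holds two entries. Let $q=2^N$ and identify the field $\F_q$ with $\{0,1\}^N$. For $\xi\in\F_q$, define $\varphi_\xi:\F_q^2\to\F_q$ by $\varphi_\xi(i_1,i_2)=i_1+\xi i_2$. Each $\varphi_\xi$ takes every value exactly $q$ times, and two distinct points have the same value for at most one $\xi$. In a matrix with rows and columns indexed by $\F_q^2$, the \emph{$(\xi,\eta)$-cell} of position $(i,j)$ is $(\varphi_\xi(i),\varphi_\eta(j))$.

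\begin{lemma}[Spreading Lemma]\label{lem:spread}
Let $q^2\le n$. Consider a collection of such matrices with at most $n^2$ entries in total. Suppose that each matrix has at most $q^2$ entries, and at most $q$ in any row or column. In deterministic time $\tO(qn^2)$, we can color the entries with $O(\log n)$ colors and assign a pair $(\xi,\eta)$ to each color such that the entries of that color in any one matrix have distinct $(\xi,\eta)$-cells.
\end{lemma}

\begin{proof}
Let $e$ be the number of uncolored entries. It suffices to color $e/4$ of them with one new color in time $\tO(qe)$. In this proof, a \emph{pair} consists of two uncolored entries $(i,j),(i',j')$ of the same matrix, taken in order and not necessarily distinct.

Let $C(\xi,\eta)$ be the number of pairs whose entries have the same $(\xi,\eta)$-cell. Let $B(\xi)$ be the weighted number of pairs with $\varphi_\xi(i)=\varphi_\xi(i')$, where a pair has weight $1$ if $j=j'$ and weight $1/q$ otherwise. For every $\xi$, the average of $C(\xi,\eta)$ over $\eta$ is at most $B(\xi)$.

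The average of $B(\xi)$ is at most $4e$. To see this, fix the first entry of a pair and distinguish the possibilities for the second:
\begin{itemize}
\item the entry itself contributes $1$;
\item at most $q$ other entries share its row, and each contributes $1/q$;
\item at most $q$ other entries share its column, and each contributes at most $1/q$ on average;
\item each of the at most $q^2$ remaining entries contributes at most $1/q^2$ on average.
\end{itemize}
One value of $B$ or $C$ can be computed in time $\tO(e)$ by sorting and counting. Minimizing first $B(\xi)$ over $\xi$ and then $C(\xi,\eta)$ over $\eta$, we find in time $\tO(qe)$ a choice with $C(\xi,\eta)\le4e$.

Now $C(\xi,\eta)$ is the sum of the squared loads of all cells in all matrices, and these loads add up to $e$. By Cauchy--Schwarz, at least $e^2/(4e)=e/4$ of the loads are nonzero. We color one entry in each occupied cell of each matrix.
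\end{proof}

\subsection{Shrinking the Blocks}

\begin{definition}[Blocked Family]
Let $m\le n$ be a power of $4$. A family $P$ is \emph{$m$-blocked} if we are given partitions $I_1,\dots,I_{n/m}$ of the rows and $J_1,\dots,J_{n/m}$ of the columns into sets of size $m$ such that, for every $t$:
\begin{enumerate}
\item all entries of $P_t$ lie in the blocks $I_b\times J_b$, and each block holds at most $m$ of them;
\item each row and each column of $P_t$ has at most $n^{0.2}$ entries.
\end{enumerate}
\end{definition}

Note that the partitions do not depend on $t$, and that each $P_t$ has at most $n$ entries.

\begin{lemma}[Shrinking Lemma]\label{lem:shrink}
Let $m=4^N\ge n^{0.4}$, let $d\le N$ be even, and let $\Gamma\subseteq\F_2^N$ be a code of distance $d$ with $|\Gamma|\le2^d$. In deterministic time $\tO(n^{2.5})$, every $m$-blocked family can be written as a sum of
\begin{enumerate}
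\item one $(\tO(n/|\Gamma|),\,|\Gamma|\sqrt m,\,2n)$-factored family, and
\item $\tO(|\Gamma|)$ families that are $(m/2^d)$-blocked.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the family and let $q=\sqrt m\ge n^{0.2}$. Identify each $I_b$ and each $J_b$ with $\F_q^2$, and apply Lemma~\ref{lem:spread} to the collection of all blocks of all $P_t$.

Fix one color, with its pair $(\xi,\eta)$. We call $\varphi_\xi(i)$ the \emph{hash} of row $i$ and $\varphi_\eta(j)$ the hash of column $j$. Hashes do not depend on $t$. If the cell $\kappa$ of block $b$ of $P_t$ holds an entry of this color, say at position $(i,j)$, we set
\[
u_{t,b,\kappa}=P_t[i,j]\,\mathbf e_i,\qquad v_{t,b,\kappa}=\mathbf e_j,
\]
where $\mathbf e_i,\mathbf e_j\in\mathbb Z^n$ are unit vectors. Otherwise we set both vectors to zero. The part of $P_t$ with this color is $\sum_b\sum_\kappa u_{t,b,\kappa}v_{t,b,\kappa}\T$. We apply~\eqref{eq:swap} to the inner sum for every $t$ and $b$.

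\emph{The orbit terms.} Across all colors, there is one rank-one term for each triple $\rho=(\text{color},b,\mathcal O)$. We absorb the integer $|\Gamma|/|\mathcal O|$ into its left vector. The number of triples is at most
\[
O(\log n)\cdot\frac nm\cdot\frac{2m}{|\Gamma|}=\tO(n/|\Gamma|).
\]
The left vector is supported on the rows of $I_b$ whose hash is the first component of some cell of $\mathcal O$. These are at most $|\Gamma|q$ rows, and they do not depend on $t$. The same holds for the right vector and the columns. Each entry of $P_t$ contributes to just one left vector and one right vector, so for each $t$ the vectors have at most $2n$ entries in total. The orbit terms thus form the required factored family.

\emph{The swapped terms.} For each color and each nonzero $\gamma\in\Gamma$, we obtain the family
\[
P'_t=-\sum_b\sum_\kappa u_{t,b,\kappa}\,v_{t,b,\gamma\kappa}\T .
\]
Choose a set $W$ of exactly $d$ positions at which $\gamma$ is one. For $\tau\in\{0,1\}^W$, let $I_{b,\tau}$ consist of the rows in $I_b$ whose hash equals $\tau$ on $W$, and define $J_{b,\tau}\subseteq J_b$ in the same way. These sets have size $m/2^d$ and do not depend on $t$.

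Let $\kappa=(\alpha,\beta)$ and $\gamma\kappa=(\alpha',\beta')$. The summand for $b$ and $\kappa$ has at most one entry, which lies in a row of $I_b$ with hash $\alpha$ and in a column of $J_b$ with hash $\beta'$. Since $\gamma$ swaps all positions in $W$, we have $\beta'|_W=\alpha|_W$. The entry therefore lies in $I_{b,\tau}\times J_{b,\tau}$ for $\tau=\alpha|_W$. Exactly $m/2^d$ cells satisfy $\alpha|_W=\tau$, so each new block receives at most $m/2^d$ entries.

Finally, $\kappa\mapsto\gamma\kappa$ is a bijection, so each vector $u_{t,b,\kappa}$ and each vector $v_{t,b,\kappa}$ occurs once in $P'_t$. Hence no row or column of $P'_t$ has more entries than it has in $P_t$. This shows that $P'$ is $(m/2^d)$-blocked.

The coloring takes time $\tO(qn^2)$, and writing down the new families takes time $\tO(|\Gamma|n^2)$. Both are $\tO(n^{2.5})$, because $|\Gamma|\le q\le\sqrt n$.
\end{proof}

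\subsection{Proof of the Decomposition Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
From each $P_t$, remove the rows with more than $n^{0.2}$ entries, and then the columns that still have more than $n^{0.2}$ entries. At most $2n^{0.8}$ rows and columns are removed, and each is a rank-one matrix with a unit vector as one factor. Together they form a $(2n^{0.8},n,2n)$-factored family $E^0$. What remains is $n$-blocked.

We now perform four rounds, with the parameters below. They satisfy $D_h=D_{h-1}+\lambda_h$ and $\lambda_h=2D_{h-1}+0.0011$.
\[
\begin{array}{c|ccc|cc}
h&\mu_h&\lambda_h&D_h&(2\mu_h-\tfrac32\mu_{h-1})^2/\mu_{h-1}&0.7\,\lambda_h\\\hline
0&1&&0&&\\
1&0.765&0.0011&0.0011&\ge0.00090&0.00077\\
2&0.595&0.0033&0.0044&\ge0.00236&0.00231\\
3&0.480&0.0099&0.0143&\ge0.00765&0.00693\\
4&0.414&0.0297&0.0440&\ge0.02430&0.02079
\end{array}
\]
Let $m_h$ be the least power of $4$ that is at least $n^{\mu_h}$. In round $h$ we put
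\[
N=\tfrac12\log m_{h-1},\qquad d=\log(m_{h-1}/m_h),\qquad k=\lceil\lambda_h\log n\rceil .
\]
The integer $d$ is even. Every row of the table satisfies $\lambda_h<\mu_{h-1}-\mu_h<\mu_{h-1}/4$, so $k\le d\le N/2$ for large $n$. Furthermore,
\[
\frac{2(N/2-d)^2}{N}=\frac{(2\mu_h-\frac32\mu_{h-1})^2}{\mu_{h-1}}\log n\pm O(1)>k\ln2,
\]
by the last two columns and $\ln2<0.7$. Lemma~\ref{lem:code} thus provides, in time $O(n)$, a code of distance $d$ and size $2^k=\Theta(n^{\lambda_h})$. Since $m_{h-1}\ge n^{0.48}$, Lemma~\ref{lem:shrink} applies with this code.

Round $h$ starts with $\tO(n^{D_{h-1}})$ families that are $m_{h-1}$-blocked. We apply Lemma~\ref{lem:shrink} to each of them. This leaves $\tO(n^{D_h})$ families that are $m_h$-blocked. Let $E^h$ be the sum of the factored families produced in the round. Its parameters are
\[
R_h=\tO(n^{1+D_{h-1}-\lambda_h})=\tO(n^{0.9989-D_{h-1}}),\qquad
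\sigma_h=O(n^{\lambda_h+\mu_{h-1}/2}),\qquad
Z_h=\tO(n^{1+D_{h-1}}).
\]
Item~2 follows from $\lambda_h+\mu_{h-1}/2\le0.5011$. Item~3 follows because $D_h$ increases with $h$, $Z_0=2n$, and $R_0Z_0=4n^{1.8}$.

Let $\widetilde P$ be the sum of the blocked families left after round~4, and let $\Omega$ be the union of their blocks. Then
\[
|\Omega|=\tO(n^{D_4}\cdot n\,m_4)=\tO(n^{1.458}),
\]
which proves item~1. The total time is $\tO(n^{2.5+D_3})=O(n^{2.6})$. As there are only four rounds, all integers stay polynomially bounded.
\end{proof}

\section{Subcubic Complexity of Diamond Sums}\label{sec:diamond}

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
If $P_t$ has $e_t$ entries, split it into $\lceil e_t/n\rceil$ matrices with at most $n$ entries each, and pair each of them with a copy of $Q_t$. This gives at most $2n$ pairs, which we distribute over two instances. We may thus assume that every $P_t$ and every $Q_t$ has at most $n$ entries. Padding with zeros makes $n$ a large power of $4$.

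Apply Theorem~\ref{thm:decomp} to both families to obtain $P=\widetilde P+\sum_hE^h$ and $Q=\widetilde Q+\sum_hF^h$. The diamond sum is bilinear in $P$ and $Q$, so expanding $\langle\widetilde P,\widetilde Q\rangle$ gives
\[
\langle P,Q\rangle=\langle\widetilde P,\widetilde Q\rangle+\sum_h\langle E^h,Q\rangle+\sum_h\langle P,F^h\rangle-\sum_{h,h'}\langle E^h,F^{h'}\rangle .
\]
A diamond sum is unchanged if we exchange the two families and transpose $X$ and $Y$. It therefore suffices to evaluate $\langle\widetilde P,\widetilde Q\rangle$, the terms $\langle E^h,Q\rangle$, and the terms $\langle E^h,F^{h'}\rangle$ with $h'\le h$.

\emph{The term with fixed supports.} Let $\Omega$ and $\Omega'$ be the sets of positions for $\widetilde P$ and $\widetilde Q$. The numbers
\[
M[(i,j),(k,l)]=\sum_t\widetilde P_t[i,j]\,\widetilde Q_t[k,l],\qquad (i,j)\in\Omega,\ (k,l)\in\Omega',
\]
form the product of an $|\Omega|\times n$ and an $n\times|\Omega'|$ matrix. By~\eqref{eq:mm3}, we obtain them in time $O(n^{2.993})$. Multiplying each by $X[i,k]\,Y[j,l]$ and summing gives $\langle\widetilde P,\widetilde Q\rangle$ in further time $O(n^{2.92})$.

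\emph{The factored terms.} Write $E^h_t=\sum_\rho u_{t,\rho}v_{t,\rho}\T$. For every family $Q'$ we have
\begin{equation}\label{eq:factored}
\langle E^h,Q'\rangle=\sum_t\sum_{\rho\le R_h}\big(u_{t,\rho}\T X\big)\,Q'_t\,\big(v_{t,\rho}\T Y\big)\T .
\end{equation}
We first compute all the row vectors $u_{t,\rho}\T X$, and in the same way all $v_{t,\rho}\T Y$. For $h=0$, we stack the at most $2n^{1.8}$ vectors $u_{t,\rho}\T$ into one matrix and multiply it by $X$, which takes time $O(n^{2.94})$ by~\eqref{eq:mm2}.

For $h\ge1$, we treat each $\rho$ separately. The $n$ vectors $u_{t,\rho}\T$ are supported on $U_\rho$, so they form an $n\times|U_\rho|$ matrix. We multiply it by the submatrix of $X$ with rows $U_\rho$. Item~3 of Theorem~\ref{thm:decomp} with $h'=0$ gives $R_h=\tO(n^{0.9989})$. By~\eqref{eq:mm1}, all these products together take time
\[
R_h\cdot\MM(n,\sigma_h,n)=\tO(n^{0.9989+2.00001})=O(n^{2.999}).
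\]

It remains to evaluate the at most $nR_h$ summands of~\eqref{eq:factored}. Each has the form $p\T Q'_t\,p'$ for vectors $p,p'$ that are now stored explicitly. If $Q'=Q$, a summand takes time $O(n)$, because $Q_t$ has at most $n$ entries. If $Q'=F^{h'}$, we use the factorization $F^{h'}_t=\sum_\pi\bar u_{t,\pi}\bar v_{t,\pi}\T$ and compute $\sum_\pi(p\T\bar u_{t,\pi})(\bar v_{t,\pi}\T p')$ in time $O(Z_{h'})$, skipping zero vectors. In both cases, item~3 of Theorem~\ref{thm:decomp} bounds the total time by $\tO(n^{2.9989})=O(n^{2.999})$.
\end{proof}

\section{Algebraic Identity Checking via Diamond Sums}\label{sec:identities}

We use the fingerprint polynomial of~\cite[Section~7.2]{DFG26}, which builds on~\cite{RS00}. For an expression $f(a,b,c)$ and weight vectors $x,y,z,w$ indexed by $S$, let
\[
\Phi_f=\sum_{a,b,c\in S}x_a\,y_b\,z_c\,w_{f(a,b,c)} .
\]
For any other number of variables, $\Phi_f$ is defined in the same way, with one weight vector per variable. A variable that does not occur in $f$ contributes only the sum of its weights as a factor. All weights will be integers of absolute value $n^{O(1)}$.

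\subsection{Evaluating the Two Forms}

\begin{proposition}\label{prop:forms}
If $f$ has form \eqref{eq:A} or \eqref{eq:B}, then $\Phi_f$ can be evaluated in deterministic time $O(n^{2.999})$.
\end{proposition}

\begin{proof}
We write $\Phi_f$ as a diamond sum whose indices range over $S$. For form~\eqref{eq:A}, set
\begin{align*}
X[i,k]&=\sum_{a,b}x_ay_b\,[G(a,b)=i,\ H(a,b)=k],& Q_t[k,l]&=[L(k,t)=l],\\
P_t[i,j]&=\sum_c z_c\,[I(i,c)=j,\ J(i,c)=t],& Y[j,l]&=w_{K(j,l)}.
\end{align*}
For form~\eqref{eq:B}, set
\begin{align*}
X[i,k]&=\sum_c z_c\,[I(i,c)=k],& Q_t[k,l]&=[L(k,t)=l],\\
P_t[i,j]&=\sum_{a,b}x_ay_b\,[G(a,b)=i,\ H(a,b)=t,\ J(a,b)=j],& Y[j,l]&=w_{K(l,j)}.
\end{align*}
In either case, expand the diamond sum. For each triple $(a,b,c)$, exactly one tuple $(t,i,j,k,l)$ satisfies all the brackets, namely the tuple of values of the corresponding subexpressions. Its term is $x_ay_bz_cw_{f(a,b,c)}$. Hence $\langle P,Q\rangle=\Phi_f$.

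Each $Q_t$ has one entry per row. The matrices $P_t$ have at most $n^2$ entries in total, since each pair $(i,c)$ in the first case, and each pair $(a,b)$ in the second, contributes to a single position of a single matrix. The instance can be built in time $\tO(n^2)$, and Theorem~\ref{thm:diamond} applies.
\end{proof}

\subsection{Expressions with Four Operations}

\begin{lemma}\label{lem:four}
Every expression with at most three variables and at most four operations has form \eqref{eq:A} or \eqref{eq:B}, up to renaming the variables.
\end{lemma}

\begin{proof}
By letting $K$ or $L$ return one of its arguments, we see that form~\eqref{eq:B} includes all expressions
\begin{equation}\label{eq:simple}
H(a,b),\qquad I(G(a,b),c),\qquad L(I(G(a,b),c),H(a,b)).
\end{equation}
In particular, we may assume that $f$ contains all three variables.

List the at most four subexpressions of $f$ that are not variables, so that each comes after its operands. The last member is $f$. The first member with more than one variable contains exactly two, and we name them $a$ and $b$. Let $p$ be the first member that contains $c$ together with another variable. Then $p$ is not the first member of the list. One of its operands is an expression $G(a,b)$, and the other involves only $c$.

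Call a subexpression \emph{early} if it is an expression in $a$ and $b$, and \emph{late} if it is an expression in $G(a,b)$ and $c$. Each variable, each member before $p$, and $p$ itself is early or late.

If both operands of $f$ are early or late, then $f$ appears in~\eqref{eq:simple}. Otherwise, some operand $r$ of $f$ is neither. It lies strictly between $p$ and $f$, so it is the third of four members, and all other proper subexpressions of $f$ are early or late. Thus $r$ has one early and one late operand. If the other operand of $f$ is $r$ again, then $f$ appears in~\eqref{eq:simple}. If it is early, $f$ has form~\eqref{eq:B}. If it is late, $f$ has form~\eqref{eq:A}.
\end{proof}

With more variables, there is less room for repetition and ordinary matrix multiplication suffices.

\begin{lemma}\label{lem:many}
If $f$ has at most four operations and contains at least four variables, then $\Phi_f$ can be evaluated with $O(1)$ products of $n\times n$ matrices.
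\end{lemma}

\begin{proof}
Suppose that $f$ has $s$ operations and $k\ge s$ variables. There are $2s$ operand slots. There are $s-1+k\ge2s-1$ distinct proper subexpressions, and each fills at least one slot. So at most one subexpression $v$ fills two slots, and all others fill exactly one.

For a subexpression $e$ in which no variable repeats, let $p_e[i]$ be the total weight of the assignments to its variables under which $e=i$. These vectors can be computed bottom-up in time $O(n^2)$. This settles the case in which $v$ does not exist.

Otherwise, two paths lead upward from $v$ and meet at an operation $\odot$, from which a third path leads to $f$. The subexpression $v$ and all other operands attached to these paths have no repeated variables and share none. We describe each operation on the paths, other than $\odot$, by an $n\times n$ matrix: its value at $(i,j)$ is the total weight with which the attached operand turns $i$ into $j$. Let $M_1,M_2,M_3$ be the products of these matrices, from bottom to top, along the left, right and third path. An empty product is the identity matrix. With $W[i,j]=(M_3w)[i\odot j]$, we get
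\[
\Phi_f=\sum_i p_v[i]\,(M_1WM_2\T)[i,i].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:forms} and Lemmas~\ref{lem:four} and~\ref{lem:many}, we can evaluate $\Phi_f$ and $\Phi_g$ in deterministic time $O(n^{2.999})$.

Let $k$ be the number of variables of the identity, and view $\Phi_f-\Phi_g$ as a polynomial of degree at most $k+1$ in the weights. Different assignments contribute different monomials, so this polynomial is zero exactly when the identity holds. We evaluate it at independent uniform weights from $[n^{C+1}]$ and accept if the result is zero. By the Schwartz--Zippel lemma, a violated identity is accepted with probability at most $(k+1)/n^{C+1}$.

To count the assignments with $f=s$, we set all variable weights to $1$ and let $w$ be the indicator vector of $s$.
\end{proof}

\subsection{Derandomizing the First Regime}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
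Identify $S$ with $[n]$, so that $f$ and $g$ take integer values. The identity holds if and only if
\[
\sum_{a,b,c}(f-g)^2=\sum_{a,b,c}f^2+\sum_{a,b,c}g^2-2\sum_{a,b,c}f\cdot g
\]
is zero. The first two sums on the right are $\Phi_f$ and $\Phi_g$ with unit variable weights and $w_s=s^2$, so Proposition~\ref{prop:forms} covers them. We write the third as a diamond sum.

After renaming the variables, $f$ is $I(G(a,b),c)$, and $g$ is either $L(H(b,c),a)$ or $L(H(a,b),c)$. In the first case, which includes associativity, set
\[
X[i,k]=I(i,k),\qquad P_t[i,j]=[G(j,t)=i],\qquad Q_t[k,l]=[H(t,k)=l],\qquad Y[j,l]=L(l,j).
\]
The diamond sum is $\sum_{j,t,k}I(G(j,t),k)\cdot L(H(t,k),j)$, which is the required sum with $(a,b,c)=(j,t,k)$.

In the second case, let $X[i,k]$ count the pairs $(a,b)$ with $G(a,b)=i$ and $H(a,b)=k$. Let $P_t$ and $Q_t$ be diagonal with $P_t[i,i]=I(i,t)$ and $Q_t[k,k]=L(k,t)$, and let $Y$ be the all-ones matrix. The diamond sum is again the required sum, now with $c=t$.

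In both cases every $P_t$ and $Q_t$ has at most $n$ entries, and Theorem~\ref{thm:diamond} completes the proof.
\end{proof}

\end{document}
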